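\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\title{Semigroup bounds from resolvent bounds:\\ a proof with one weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the Helffer--Sj\"ostrand estimate for a
semigroup $S(t)$ on a Hilbert space, with the same constant and the same
generality. It uses only the Laplace formula for the resolvent and
Plancherel's theorem. The Gearhart--Pr\"uss--Huang--Greiner theorem is
obtained along the way.
\end{abstract}

\section{Introduction}\label{int}

Throughout, $S(t)$, $t\ge0$, is a strongly continuous semigroup with
generator $A$ on a complex Hilbert space ${\cal H}\ne\{0\}$. Every such
semigroup satisfies
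\begin{equation}\label{P}
P(M,\omega):\qquad \|S(t)\|\le Me^{\omega t},\quad t\ge0,
\end{equation}
for some real $M$ and $\omega$. The infimum of the exponents $\omega$ that
can occur here is the \emph{growth bound} $\omega_0\in[-\infty,+\infty[$.

We recall two textbook facts. First, if $\Re z>\omega_0$, then $z$ lies in
the resolvent set of $A$ and
\begin{equation}\label{laplace}
(z-A)^{-1}v=\int_0^\infty e^{-zs}S(s)v\,ds,\qquad v\in{\cal H}
\end{equation}
(\cite{EN}, Theorem II.1.10). Second, if $f:[0,\infty[\,\to{\cal H}$ belongs
to $L^1\cap L^2$, we have Plancherel's formula (\cite{EN}, Appendix C):
\begin{equation}\label{planch}
\int_{\mathbb R}\|\widehat f(\xi)\|^2d\xi=2\pi\int_0^\infty\|f(s)\|^2ds,
\qquad \widehat f(\xi):=\int_0^\infty e^{-i\xi s}f(s)\,ds .
\end{equation}

By \eqref{laplace}, a bound on the semigroup gives a bound on the resolvent.
The Gearhart--Pr\"uss--Huang--Greiner theorem goes in the other direction.

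\begin{theo}\label{GP}
If $(z-A)^{-1}$ exists and is uniformly bounded for $\Re z\ge\omega$, then
$P(M,\omega)$ holds for some $M$.
\end{theo}

Helffer and Sj\"ostrand turned this into an explicit estimate on $\|S(t)\|$
(\cite{HS10}, Theorem 1.5). Our aim is to give a simpler proof of their
estimate, without assuming Theorem \ref{GP}. We prove it in the stronger
form that they obtained later (\cite{HS21}, Theorem 1.7).

\begin{theo}\label{main}
Assume that $(z-A)^{-1}$ exists for $\Re z\ge\omega$ and that
$$
\frac1{r(\omega)}:=\sup_{\Re z\ge\omega}\|(z-A)^{-1}\|<\infty .
$$
Given a continuous positive function $m$ on $[0,\infty[$ with
$\|S(s)\|\le m(s)$, put
$$
J_\omega(a)=\int_0^a\frac{e^{2\omega s}}{m(s)^2}\,ds .
$$
Then $\omega_0<\omega$, and for all $a,b>0$ and $t\ge a+b$,
\begin{equation}\label{est}
\|S(t)\|\le
\frac{e^{\omega t}\,e^{-r(\omega)(t-a-b)}}
{r(\omega)\sqrt{J_\omega(a)J_\omega(b)}} .
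\end{equation}
\end{theo}

In the notation of \cite{HS10},
$\sqrt{J_\omega(a)}=\|1/m\|_{e^{-\omega\cdot}L^2([0,a])}$, so the main
theorem of that paper is exactly the case $t=a+b$ of \eqref{est}.

The idea is that the stronger form is the easier one to prove. When
$\omega>\omega_0$, all the Laplace integrals converge absolutely, and
\eqref{est} follows by applying Plancherel's formula to an orbit multiplied
by one explicit weight. The difficulty of the theorem is that
$\omega>\omega_0$ is not given. But the exponential rate in \eqref{est} is
$\omega-r(\omega)$. If the resolvent bound held for $\Re z>\omega_0$, the
estimate on a line just to the right of $\omega_0$ would therefore give a
rate below $\omega_0$, which is absurd. The complete argument is in
Subsection \ref{pr1}.

\medskip
The earlier proofs treat this difficulty separately. In \cite{HS10} one
solves $(\partial_t-A)u=w$ in weighted spaces of ${\cal D}(A)$-valued
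functions, continues the Laplace transform of $u$ holomorphically up to
$\Re z=\omega$, inverts it there, and extends the resulting $L^2$ bound by
density. Two cutoff functions are then introduced and optimized. The proof
in \cite{HS21} starts from orbits already known to lie in
$e^{\omega\cdot}L^2$, and uses two weights and the adjoint semigroup. The
shortest derivation known to us of the original estimate is Helffer's
(\cite{He23}, Subsection 2.1), which builds on Latushkin and Yurov
\cite{LY}. It uses two cutoffs, and takes as a hypothesis that convolution
with $S$ is bounded on $e^{\omega\cdot}L^2$. One must still show that the
norm of this convolution is at most $1/r(\omega)$, and that is where the
difficulty lies. The short arguments of Wei \cite{Wei} and of Dell'Oro and
Seifert \cite{DS} are restricted to contraction semigroups and to bounded
semigroups respectively. The proof below needs no holomorphic continuation,
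inversion formula, Paley--Wiener or Datko--Pazy theorem, adjoint or density
argument, and it never differentiates an orbit.

Its ingredients have the following sources. The weighted inequality
\eqref{hardy} and the choice of the weight on $[0,a]$ come from \cite{HS10}.
The exponential part of the weight is due to Wei \cite{Wei}, whose argument
for contractions is the closest to our first step; it is also used in
\cite{HS21}. Integrating the derivative of the weight, instead of
differentiating the orbit, is done in \cite{He23}, following a suggestion of
Latushkin. The averaging \eqref{aver} is classical (see \cite{DS} for
constant $m$). Working to the right of the growth bound is familiar from
\cite{DS} and from proofs of Theorem \ref{GP} through the Datko--Pazy
theorem (\cite{Weiss}; \cite{ABHN}, Chapter 5). What we add is that one
weight suffices for an arbitrary $m$, and that the exponential gain then
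removes the assumption $\omega>\omega_0$.

\medskip
The same proof covers the variant in which a compact part of the spectrum is
split off (\cite{HS10}, Theorem 1.6, where $t=a+b$).

\begin{theo}\label{variant}
Suppose that the line $\Re z=\omega$ does not meet the spectrum $\sigma(A)$,
that $\sigma_+=\{z\in\sigma(A);\ \Re z>\omega\}$ is compact, and that the
resolvent is uniformly bounded on $\{\Re z\ge\omega\}\setminus U$ for every
neighborhood $U$ of $\sigma_+$. Let $\Pi_+$ be the Riesz projection of
$\sigma_+$ and let $1/r=\sup_{\Re z=\omega}\|(z-A)^{-1}\|$. Then, with
$m,J_\omega,a,b,t$ as in Theorem \ref{main},
\begin{equation}\label{est2}
\|S(t)(1-\Pi_+)\|\le
\frac{e^{\omega t}\,e^{-r(t-a-b)}}{r\sqrt{J_\omega(a)J_\omega(b)}}\,
\|1-\Pi_+\| .
\end{equation}
\end{theo}

\section{Application: an explicit constant in Theorem \ref{GP}}

An exponential majorant $m$ is always available, by \eqref{P}. This choice
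gives Theorem \ref{GP} with the constant found in \cite{HS10},
Proposition 2.1.

\begin{proposition}
Let $\omega$ and $r(\omega)$ be as in Theorem \ref{main}, and suppose that
$P(\widehat M,\omega+\delta)$ holds with $\delta>0$. Then $P(M,\omega)$
holds with $M=\widehat M+2\delta\widehat M^2/r(\omega)$.
\end{proposition}

\begin{proof}
Let $t>0$ and $N=e^{-\omega t}\|S(t)\|$. For
$m(s)=\widehat Me^{(\omega+\delta)s}$ we have
$J_\omega(t/2)=(1-e^{-\delta t})/(2\delta\widehat M^2)$. The hypothesis and
\eqref{est} with $a=b=t/2$ read
$$
e^{-\delta t}N\le\widehat M,\qquad
(1-e^{-\delta t})N\le 2\delta\widehat M^2/r(\omega).
$$
Add these two inequalities.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}\label{pr1}

\noindent{\bf Step 1.} \emph{If $\omega>\omega_0$, $r>0$ and
$\|(z-A)^{-1}\|\le1/r$ on the line $\Re z=\omega$, then \eqref{est} holds
with $r$ in place of $r(\omega)$.}

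\medskip
Replacing $S(s)$, $A$, $m(s)$ by $e^{-\omega s}S(s)$, $A-\omega$,
$e^{-\omega s}m(s)$, we may assume that $\omega=0>\omega_0$, and we write
$J=J_0$. Let $\|v\|=1$. The orbit $u(s)=S(s)v$ decays exponentially. Define
a bounded continuous weight $\chi$ by $\chi(0)=0$ and
$$
\chi'=m^{-2}\ \hbox{ on }]0,a[,\qquad
\chi'=r\chi\ \hbox{ on }]a,t-b[,\qquad
\chi'=0\ \hbox{ on }]t-b,\infty[ .
$$
On the last interval, $\chi=J(a)e^{r(t-a-b)}$. Since
$\chi(s)=\int_0^s\chi'(\tau)\,d\tau$, Fubini's theorem and \eqref{laplace},
applied to the vector $u(\tau)$, give
$$
\widehat{\chi u}(\xi)
=\int_0^\infty\chi'(\tau)\int_\tau^\infty e^{-i\xi s}S(s-\tau)u(\tau)\,ds\,d\tau
=(i\xi-A)^{-1}\,\widehat{\chi'u}(\xi).
$$
By Plancherel's formula \eqref{planch},
\begin{equation}\label{hardy}
r^2\int_0^\infty\chi^2\|u\|^2ds\le\int_0^\infty(\chi')^2\|u\|^2ds .
\end{equation}
The interval $[a,t-b]$ contributes equally to both sides, so we cancel it.
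Keeping only $[t-b,t]$ on the left and using $\|u\|\le m$ on the right, we
get
\begin{equation}\label{tail}
r^2J(a)^2e^{2r(t-a-b)}\int_{t-b}^t\|u\|^2ds
\le\int_0^am^{-4}\|u\|^2ds\le J(a).
\end{equation}
Finally, $\|u(t)\|\le m(t-s)\|u(s)\|$ for $0\le s\le t$, so
\begin{equation}\label{aver}
J(b)\,\|u(t)\|^2\le\int_{t-b}^t\|u\|^2ds .
\end{equation}
Together, \eqref{tail} and \eqref{aver} give
$r^2J(a)J(b)\|S(t)v\|^2\le e^{-2r(t-a-b)}$, as claimed.

\medskip
\noindent{\bf Step 2.} \emph{Under the hypotheses of the theorem,
$\omega>\omega_0$.}

\medskip
Suppose that $\omega\le\omega_0$, and put $r=r(\omega)$. Then Step 1 applies
on the line $\Re z=\omega_0+r/2$. With $a=b=1$ it gives
$\|S(t)\|\le Ce^{(\omega_0-r/2)t}$ for $t\ge2$, with $C$ independent of $t$.
Since $\|S(t)\|$ is bounded on $[0,2]$, this contradicts the definition of
$\omega_0$.

\medskip
Hence Step 1 applies on the line $\Re z=\omega$ with $r=r(\omega)$, and the
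theorem is proved.\qed

\subsection{Proof of Theorem \ref{variant}}

We use the Riesz decomposition (\cite{Kato}, Theorem III.6.17): $\Pi_+$ is a
bounded projection, and the part $A_-$ of $A$ in ${\cal H}_-=\ker\Pi_+$ has
spectrum $\sigma(A)\setminus\sigma_+$. We may assume ${\cal H}_-\ne\{0\}$.
As a contour integral of the resolvent, $\Pi_+$ commutes with $S(t)$, so
$S(t)$ restricts to a semigroup $S_-(t)$ on ${\cal H}_-$, with generator
$A_-$ and $\|S_-(t)\|\le m(t)$.

The resolvent of $A_-$ exists on the whole half-plane $\Re z\ge\omega$. It
is bounded on a compact neighborhood of $\sigma_+$ by continuity, and on the
rest of the half-plane as a restriction of $(z-A)^{-1}$. By Step 2, the
growth bound of $S_-$ is less than $\omega$. Step 1 now applies to $S_-$
with the given $r$, and \eqref{est2} follows because
$S(t)(1-\Pi_+)=S_-(t)(1-\Pi_+)$.\qed

\appendix
\section{Other choices of the weight}

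Changing the two ends of the weight yields the finer estimate of
\cite{HS21}, Proposition 1.8, again without the adjoint semigroup. As there,
we take the hypotheses of Theorem \ref{main} with $\omega=0$ and $r(0)=1$.
Let $f\in H^1(]0,a[)$ and $\theta\in H^1(]0,b[)$ be real, with $f(0)=0$,
$f(a)=\theta(b)=1$ and $|\theta'|\le\theta$. Then, for $t\ge a+b$,
\begin{equation}\label{fine}
e^{2(t-a-b)}\|S(t)\|^2\int_0^b\frac{\theta^2-(\theta')^2}{m^2}\,ds
\le\int_0^a\big((f')^2-f^2\big)_+\,m^2\,ds .
\end{equation}

Indeed, $\omega_0<0$ by Step 2, so the proof of \eqref{hardy} is valid
whenever $\chi(s)=\int_0^s\chi'$ with $\chi'\in L^2$ of bounded support. Let
$\chi(s)$ equal $f(s)$ on $[0,a]$, $e^{s-a}$ on $[a,t-b]$ and
$e^{t-a-b}\theta(t-s)$ on $[t-b,t]$, and let it be constant on
$[t,\infty[$. Then \eqref{hardy} implies
$$
\int_{t-b}^t\big(\chi^2-(\chi')^2\big)\|u\|^2ds
\le\int_0^a\big((f')^2-f^2\big)\|u\|^2ds .
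$$
The coefficient on the left is nonnegative. Inserting
$\|u(s)\|\ge\|u(t)\|/m(t-s)$ on the left and $\|u\|\le m$ on the right gives
\eqref{fine}.

For a contraction semigroup, take $m=1$, $a=b=\pi/4$, $f=\sqrt2\sin$ and
$\theta=\sqrt2\cos$. On $[0,t]$ this is the weight of \cite{Wei}, up to a
constant factor. Both integrals in \eqref{fine} equal $1$, and we recover
Wei's bound $\|S(t)\|\le e^{\pi/2-t}$ for $t\ge\pi/2$. For smaller $t$ that
bound is trivial.

\end{document}
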